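\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{stepx}{Step}
\newenvironment{step}[1]{\renewcommand\thestepx{#1}\stepx}{\endstepx}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\HH}{H}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\cL{\mathcal{L}}

\title[Disc-pushing and level structures]{Disc-pushing and the stable cohomology of the moduli space of curves with level structures}
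\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with an improved range, of Putman's theorem that level structures
do not change the stable rational cohomology of the moduli space of curves.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_{g,p}^b$ for a connected oriented surface of genus $g$ with $p$ punctures and $b$
boundary components, and $\Mod_{g,p}^b$ for its mapping class group. Mapping classes fix the
punctures and the boundary pointwise, and we drop $p$ or $b$ from the notation when it is zero.
The group $\Mod_{g,p}$ has the same rational cohomology as the moduli space $\mathcal{M}_{g,p}$ of
curves, and its finite-index subgroups correspond to finite covers of $\mathcal{M}_{g,p}$. This paper
concerns the covers that come from level structures.

\subsection{Main theorem}
Fix $\ell \geq 2$. The \emph{level-$\ell$ subgroup} $\Mod_{g,p}^b(\ell)$ consists of the mapping
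classes that act as the identity on $\HH_1(\Sigma_{g,p}^b;\Z/\ell)$. We prove the following.

\begin{maintheorem}
\label{theorem:main}
For all $p,b,k \geq 0$ and all $g \geq \binom{k+4}{2}$, inclusion induces an isomorphism
\[\HH_k(\Mod_{g,p}^b(\ell);\Q) \longrightarrow \HH_k(\Mod_{g,p}^b;\Q).\]
\end{maintheorem}

Putman \cite[Theorem A]{PutmanLevel} proved this for $g \geq 2k^2+7k+2$. The case $k=0$ is trivial
in every genus, and $\binom{k+4}{2} \leq 2k^2+7k+2$ for $k \geq 1$, so Theorem \ref{theorem:main}
contains his theorem.

\subsection{Prior work}
Degree $1$ is due to Hain \cite{Hain} and degree $2$ to Putman \cite{PutmanH2}, both with better
bounds. The proof for general $k$ in \cite{PutmanLevel} is a multiple induction over tensor products of
Prym representations. It relies on a twisted homological stability machine, on stability for
partial Torelli groups, and on the arithmeticity of Prym representations.

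For $p+b \leq 1$ there is now a second proof. Gaifullin \cite{Gaifullin} showed that for
$k \leq g-2$, the $k^{\text{th}}$ rational homology of the Torelli group is a finite-dimensional
algebraic representation of $\Sp_{2g}(\Z)$. As observed in \cite[\S 1.10]{PutmanLevel}, the theorem then
follows from Borel's stability theorem with twisted coefficients \cite{Borel}. Gaifullin uses
Minahan's theorem on the acyclicity of the complex of homologous curves \cite{Minahan} (reproved and
strengthened in \cite{OnMinahan}), together with bounded generation of $\Sp_{2g}(\Z)$. His range is
linear in $k$, while ours is quadratic.

Our proof uses none of these results. Besides textbook material, it needs Harer stability and the
connectivity of the two complexes from the usual proofs of homological stability for mapping
class groups and for symplectic groups. These are Theorems \ref{theorem:harer},
\ref{theorem:chains}, and \ref{theorem:hyperbolic} below. None of them involves a level subgroup.

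\subsection{Sketch of proof}
We must show that $\Mod_g^b$ acts trivially on $\HH_k(\Mod_g^b(\ell);\C)$. By induction on $k$ and a
standard spectral sequence, this space is spanned by classes $z$ supported on subsurfaces $F$ that miss
$k+1$ handles. The new point is that every such $z$ is invariant
(Proposition \ref{proposition:invariant}). This holds in every genus and needs no inductive hypothesis.

To see why, drag the feet of the $k+1$ spare handles around $F$. These moves act on $z$ through the finite
abelian group $\HH_1(F;\Z/\ell)^{k+1}$, so $z$ is a sum of eigenvectors indexed by tuples of characters
$(\chi_1,\ldots,\chi_{k+1})$. If every $\chi_i$ is nontrivial then the eigenvector is zero, because the
configuration space of the feet has no twisted homology in degrees at most $k$. But $z$ is also fixed
by the mapping classes supported on the spare handles, and these carry any nontrivial tuple to one
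whose entries are all nontrivial. So only the trivial tuple occurs, and invariance follows quickly.

\begin{remark}
The reduction to subsurfaces is the first step of Putman's argument
\cite[\S 5 and Claim 5.1]{PutmanLevel}. We need it only with constant coefficients, and we include the proof.
Putman also decomposes the action of a single point-pushing subgroup into characters
\cite[Claim 4.2]{PutmanLevel}. What we add is to push many discs at once and use the symmetry among them.
Showing that stabilization trivializes a conjugation action is in the spirit of Charney's work on
congruence subgroups \cite{Charney}, and moving the characters of a unipotent radical by a Levi subgroup
is familiar from Howe's theory of rank \cite{Howe}. Lemma \ref{lemma:vanishing} could also be read
off from a twisted form of Totaro's spectral sequence \cite{Totaro}.
\end{remark}

\subsection{Twisted coefficients}
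In \cite{PutmanLevel}, results with twisted coefficients are needed to run the induction. Here they are
consequences of Theorem \ref{theorem:main}. Assume that $p+b \geq 1$, and let $\ast$ be a puncture or a
boundary point. A character $\chi$ of $\HH_1(\Sigma_g;\Z/\ell)$ defines a rank-one complex local system
$L_\chi$ on $\Sigma_g \supset \Sigma_{g,p}^b$. A mapping class preserving $\chi$ has a unique lift to
$L_\chi$ that is the identity over $\ast$, so it acts on $V_\chi = \HH_1(\Sigma_{g,p}^b;L_\chi)$.

\begin{maintheorem}
\label{theorem:twisted}
Assume that $p+b \geq 1$. Let $G$ be a group with $\Mod_{g,p}^b(\ell) \subset G \subset \Mod_{g,p}^b$
that preserves each of the characters $\chi_1,\ldots,\chi_r$, and let
$V = V_{\chi_1} \otimes \cdots \otimes V_{\chi_r}$. For $g \geq \binom{k+r+4}{2}$, the map
$\HH_k(\Mod_{g,p}^b(\ell);V) \rightarrow \HH_k(G;V)$ is an isomorphism. If moreover $r=1$ and
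$\chi_1 \neq 1$, then both groups are zero.
\end{maintheorem}

\subsection{Outline of paper}
Standard facts are collected in \S \ref{section:basic}. The new argument is in
\S \ref{section:discs}--\ref{section:invariant}. We recall the two complexes in \S \ref{section:chains} and
prove Theorem \ref{theorem:main} in \S \ref{section:proof}. Theorem \ref{theorem:twisted} is deduced from it in
\S \ref{section:twisted}.

\section{Basic properties of the level-\texorpdfstring{$\ell$}{l} subgroup}
\label{section:basic}

It suffices to prove Theorem \ref{theorem:main} over $\C$. From now on representations are complex, and
homology has coefficients in $\C$ unless others are shown. For a surface $S$, write $\Mod(S)$ for its mapping
class group and $\Gamma(S)$ for the level-$\ell$ subgroup, and set
\[H(S) = \HH_1(S;\Z/\ell) \quad \text{and} \quad Q(S) = \Mod(S)/\Gamma(S).\]
We view $Q(S)$ as a group of automorphisms of $H(S)$. It preserves the intersection form $\omega$.

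\subsection{Transfer}
Let $\Gamma$ be a finite-index normal subgroup of a group $G$, let $V$ be a representation of $G$, and let
$J$ be the augmentation ideal of $\C[G/\Gamma]$. The transfer and Shapiro's lemma
\cite[Chapter III]{Brown} give
\begin{equation}
\label{eqn:transfer}
\HH_k(G;V) = \HH_k(\Gamma;V)_{G/\Gamma} \quad \text{and} \quad
\HH_k(\Gamma;V) = \HH_k(G;V) \oplus \HH_k(G;V \otimes J).
\end{equation}
Thus $\HH_k(\Gamma;V) \rightarrow \HH_k(G;V)$ is always onto. It is an isomorphism if and only if $G/\Gamma$ acts
trivially on its source, and also if and only if $\HH_k(G;V \otimes J)=0$.

The next lemma will take care of punctured surfaces and closed surfaces.

\begin{lemma}
\label{lemma:descend}
Let $V$ be a representation of a group $G$.
\begin{itemize}
\item[(a)] Let $\widetilde{G}$ be a central extension of $G$ by $\Z^p$. If $\HH_j(\widetilde{G};V)=0$ for
$j \leq k$, then $\HH_j(G;V)=0$ for $j \leq k$.
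\item[(b)] If $G = \Mod_g$ with $g \geq 2$, then $\HH_k(\Mod_{g,1};V) \rightarrow \HH_k(\Mod_g;V)$ is onto.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), the Hochschild--Serre spectral sequence has $E^2_{st} = \HH_s(G;V) \otimes \HH_t(\Z^p)$. If $j$ is
minimal with $\HH_j(G;V) \neq 0$, then the columns $s<j$ vanish, so $E^2_{j0}$ survives and $j>k$.

For (b), the map $\pi\colon B\Mod_{g,1} \rightarrow B\Mod_g$ is the universal $\Sigma_g$-bundle. If $e$ is its
vertical Euler class and $\pi^!$ its Gysin map, then $\pi_\ast(e \cap \pi^! x) = (2-2g)x$ for all
$x \in \HH_k(\Mod_g;V)$.
\end{proof}

\subsection{The finite quotient}
Let $S = \Sigma_g^b$ with $b \geq 1$. Dehn twists generate $\Mod(S)$ \cite[\S 4.4]{FarbMargalit}, so $Q(S)$ is
generated by transvections $\tau_v(y) = y + \omega(y,v)v$. The radical $N$ of $\omega$ is spanned by the
classes of the boundary components.

\begin{lemma}
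\label{lemma:image}
The group $Q(S)$ consists of all automorphisms of $H(S)$ that preserve $\omega$ and fix $N$ pointwise.
\end{lemma}
\begin{proof}
Mapping classes have both properties. Choose $\Sigma_g^1 \subset S$ and let $H_0 = H(\Sigma_g^1)$, so that
$H(S) = H_0 \oplus N$. The automorphisms in question form the group $\Hom(H_0,N) \rtimes \Sp(H_0)$. It is
classical that $\Mod_g^1$ maps onto $\Sp(H_0) = \Sp_{2g}(\Z/\ell)$; see \cite[Chapter 6]{FarbMargalit}. Pushing a
boundary component of class $n$ around a loop of class $x \in H_0$ acts by $y \mapsto y \pm \omega(y,x)n$, and these
maps generate $\Hom(H_0,N)$.
\end{proof}

\subsection{Subsurfaces}
Keep $S = \Sigma_g^b$, and distinguish one of its boundary components $\partial$. We say that a subsurface
$F \cong \Sigma_{g-m}^b$ has \emph{cogenus $m$} if $S$ is obtained by gluing a copy of $\Sigma_m^2$ to one boundary
component of $F$, the free boundary component of $\Sigma_m^2$ being $\partial$. We take the glued component to be the
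distinguished one for $F$. A subsurface of cogenus $m'$ in $F$ then has cogenus $m+m'$ in $S$.

If $W \cong \Sigma_m^1$ lies in the interior of this $\Sigma_m^2$, then there is an orthogonal decomposition
\begin{equation}
\label{eqn:split}
H(S) = H(F) \oplus H(W).
\end{equation}
Extension by the identity embeds $\Mod(F)$ in $\Mod(S)$, and \eqref{eqn:split} shows that
$\Mod(F) \cap \Gamma(S) = \Gamma(F)$.

\begin{theorem}[{Harer \cite{Harer}; see \cite{HatcherVogtmann} for this range}]
\label{theorem:harer}
If $F$ as above has genus at least $2t+2$, then $\HH_t(\Mod(F)) \rightarrow \HH_t(\Mod(S))$ is an isomorphism.
\end{theorem}

\section{The disc-pushing subgroup}
\label{section:discs}

Let $F$ be a compact connected oriented surface with nonempty boundary, and let $F^\circ$ be the result of removing
$n$ disjoint discs from its interior. Let $\Conf_n$ be the space of ordered $n$-tuples of distinct points in the
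interior of $F$. Adding a tangent direction at each point gives a principal $(S^1)^n$-bundle over $\Conf_n$. Its
total space is aspherical, and we call its fundamental group $B_n$. The Birman exact sequence for discs (see
\cite[\S 4.2 and \S 9.1]{FarbMargalit}) is
\begin{equation}
\label{eqn:birman}
1 \longrightarrow B_n \longrightarrow \Mod(F^\circ) \longrightarrow \Mod(F) \longrightarrow 1.
\end{equation}
An element of $B_n$ drags the discs around loops, whose classes we denote by $x_1,\ldots,x_n \in H(F)$. Given
characters $\psi_1,\ldots,\psi_n$ of $H(F)$, let $L(\psi_1,\ldots,\psi_n)$ be the one-dimensional representation on
which this element acts by $\psi_1(x_1)\cdots\psi_n(x_n)$.

\begin{lemma}
\label{lemma:vanishing}
If more than $2j$ of the $\psi_i$ are nontrivial, then $\HH_j(B_n;L(\psi_1,\ldots,\psi_n))=0$.
\end{lemma}
\begin{proof}
The representation comes from a local system $L$ on $F^n$. By the Serre spectral sequence of the principal
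$(S^1)^n$-bundle, it is enough to prove the same statement for $\HH_j(\Conf_n;L)$. We use induction on $n$. There is
nothing to prove if $n=0$ or $j<0$. Otherwise, reorder the points so that $\psi_n \neq 1$.

The space $\Conf_n$ is obtained from $\Conf_{n-1} \times \Conf_1$ by removing the $n-1$ loci where the last point
equals an earlier one. These are disjoint closed submanifolds of codimension $2$ with oriented normal bundles, and each is
a copy of $\Conf_{n-1}$. On the $i^{\text{th}}$ one, $L$ restricts to
$L_i = L(\psi_1,\ldots,\psi_i\psi_n,\ldots,\psi_{n-1})$. The Thom isomorphism gives an exact sequence
\[\bigoplus_{i=1}^{n-1} \HH_{j-1}(\Conf_{n-1};L_i) \longrightarrow \HH_j(\Conf_n;L)
\longrightarrow \HH_j(\Conf_{n-1} \times \Conf_1;L).\]
Each $L_i$ has more than $2(j-1)$ nontrivial characters, so the left term vanishes by induction. Since
$\HH_0(\Conf_1;L(\psi_n))=0$, the K\"unneth formula for the right term involves only the groups
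$\HH_{j'}(\Conf_{n-1};L(\psi_1,\ldots,\psi_{n-1}))$ with $j' \leq j-1$. These also vanish by induction.
\end{proof}

\section{Classes supported on a subsurface}
\label{section:invariant}

\begin{proposition}
\label{proposition:invariant}
Let $S = \Sigma_g^b$ with $b \geq 1$, and let $F \subset S$ have cogenus $m>k$. Then $Q(S)$ fixes every class $z$ in
the image of $\HH_k(\Gamma(F)) \rightarrow \HH_k(\Gamma(S))$.
\end{proposition}
\begin{proof}
Choose $W \cong \Sigma_m^1$ as in \eqref{eqn:split}. Mapping classes supported on $W$ commute with $\Gamma(F)$, so
$z$ is fixed by the subgroup $\Sp(H(W))$ of $Q(S)$.

Let $\alpha_1,\beta_1,\ldots,\alpha_m,\beta_m$ be oriented simple closed curves in $W$ that are disjoint except that
$\alpha_i$ meets $\beta_i$ once, positively. Let $a_i,b_i \in H(W)$ be their classes, and let $A$ be the span of the
$a_i$. In $H(S)$ we have $A^\perp = A \oplus H(F)$, so $A^\perp/A = H(F)$. Let $U \subset Q(S)$ be the subgroup acting
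trivially on both $A$ and $A^\perp/A$. For $u \in U$ we have $ub_i - b_i \in A^\perp$, and we define
\[\theta\colon U \longrightarrow H(F)^m, \qquad \theta(u)_i = ub_i - b_i \bmod A.\]
This is a homomorphism because $U$ acts trivially on $A^\perp/A$.

\begin{step}{1}
The map $\theta$ is onto, and its kernel fixes $z$.
\end{step}

An element $u \in \ker(\theta)$ preserves $H(W)$, and hence preserves $H(W)^\perp = H(F)$. It is the identity on $H(F)$
since it is the identity on $A^\perp/A$. So $u$ lies in $\Sp(H(W))$ and fixes $z$.

Cut $S$ along all the $\alpha_i$ to get a surface $F^\circ$. Capping its $2m$ new boundary components with discs
$D_1^\pm,\ldots,D_m^\pm$ gives $F$ with a collar attached, which we identify with $F$. Let $P \subset \Mod(F^\circ)$ be
the preimage of $\Gamma(F)$ in \eqref{eqn:birman}, so that we have an exact sequence
\begin{equation}
\label{eqn:p}
1 \longrightarrow B_{2m} \longrightarrow P \longrightarrow \Gamma(F) \longrightarrow 1.
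\end{equation}
Regluing gives a homomorphism $P \rightarrow \Mod(S)$ whose image fixes each $a_i$. The image of $H(F^\circ)$ in $H(S)$
is $A^\perp$, and the resulting surjection $H(F^\circ) \rightarrow A^\perp/A = H(F)$ is the one induced by capping.
Therefore $P$ acts trivially on $A^\perp/A$, and so maps to the preimage $\widetilde{U} \subset \Mod(S)$ of $U$.

The curve $\beta_i$ is cut into an arc, say from $D_i^-$ to $D_i^+$. An element of $B_{2m}$ that drags the discs
$D_i^\pm$ around loops of classes $x_i^\pm$ changes this arc by the class $x_i^+ - x_i^- \in H(F)$. Its image under
$\theta$ is thus
\begin{equation}
\label{eqn:theta}
(x_1^+ - x_1^-,\ldots,x_m^+ - x_m^-).
\end{equation}
In particular $\theta$ is onto, which completes the step.

\medskip
By Step 1, the group $U$ acts on the span of $Uz$ through the finite abelian group $H(F)^m$. We can therefore write
$z = \sum_\chi z_\chi$, where $\chi = (\chi_1,\ldots,\chi_m)$ ranges over the characters of $H(F)^m$ and
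$u z_\chi = \chi(\theta(u)) z_\chi$ for all $u \in U$.

\begin{step}{2}
If every $\chi_i$ is nontrivial, then $z_\chi = 0$.
\end{step}

Let $L$ be the one-dimensional representation of $\widetilde{U}$ given by $\chi^{-1} \circ \theta$. It is trivial on
$\Gamma(S)$, so by \eqref{eqn:transfer} inclusion induces the quotient map
\[\rho\colon \HH_k(\Gamma(S)) \longrightarrow \HH_k(\widetilde{U};L) = (\HH_k(\Gamma(S)) \otimes L)_U.\]
Since $U$ is finite, $\rho$ is injective on the $\chi$-eigenspace and kills the other eigenspaces. It therefore
suffices to show that $\rho(z)=0$.

As $F \subset F^\circ$, the inclusion $\Gamma(F) \hookrightarrow \widetilde{U}$ factors through $P$. Hence $\rho(z)$
lies in the image of $\HH_k(P;L)$. By \eqref{eqn:theta}, the restriction of $L$ to $B_{2m}$ is
$L(\chi_1^{-1},\chi_1,\ldots,\chi_m^{-1},\chi_m)$. All $2m$ of these characters are nontrivial and $m>k$, so
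Lemma \ref{lemma:vanishing} gives $\HH_j(B_{2m};L)=0$ for $j \leq k$. The Hochschild--Serre spectral sequence of
\eqref{eqn:p} now shows that $\HH_k(P;L)=0$.

\begin{step}{3}
The group $U$ fixes $z$.
\end{step}

For $i \neq j$, let $e \in \Sp(H(W))$ send $b_i$ to $b_i+b_j$ and $a_j$ to $a_j-a_i$, and fix the other basis vectors.
It preserves $A$ and acts trivially on $A^\perp/A$. So it normalizes $U$, and $\theta(e^{-1}ue)$ is obtained from
$\theta(u)$ by adding the $j^{\text{th}}$ entry to the $i^{\text{th}}$. It follows that $e$ takes $\chi$-eigenvectors to
$\chi'$-eigenvectors, where $\chi'$ is obtained from $\chi$ by replacing $\chi_j$ with $\chi_i\chi_j$. Since $ez=z$,
we get $ez_\chi = z_{\chi'}$.

Suppose that $z_\chi \neq 0$ and that some $\chi_i$ is nontrivial. Applying the above once for each $j$ with
$\chi_j = 1$, we reach a nonzero component of $z$ whose characters are all nontrivial. This contradicts Step 2. So
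only the trivial character contributes to $z$.

\begin{step}{4}
The subgroup $K$ generated by $U$ and $\Sp(H(W))$ is all of $Q(S)$.
\end{step}

Consider a transvection $\tau_{w+x} \in Q(S)$, where $w \in H(W)$ and $x \in H(F)$. We must show that it lies in $K$.
The group $\Sp(H(W))$ is transitive on unimodular vectors of $H(W)$, and every vector is a multiple of a unimodular
one. After conjugating, we may thus assume that $w \in A$.

Since $\theta$ is onto, there is some $u \in U$ with $ub_1 = w'+x$ and $w' \in b_1+A$. Then
$\tau_{w'+x} = u\tau_{b_1}u^{-1}$ lies in $K$. The vector $w'$ is unimodular, so conjugating by $\Sp(H(W))$ shows that
$\tau_{a_1+x} \in K$. Both $\tau_{w+x}$ and $\tau_{a_1+x}$ fix $A$ pointwise and induce $\tau_x$ on $A^\perp/A$. They
therefore differ by an element of $U$, so $\tau_{w+x} \in K$.

Since $K$ fixes $z$, this proves the proposition.
\end{proof}

\section{The complex of tethered chains}
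\label{section:chains}

Let $S = \Sigma_g^b$ with $b \geq 1$, and fix an oriented open interval $I$ in the distinguished boundary component
$\partial$.

\subsection{Tethered chains}
A \emph{tethered chain} is an ordered pair $(\alpha,\beta)$ of simple closed curves meeting transversely in one point,
together with an arc from $I$ to $\beta \setminus \alpha$ that is otherwise disjoint from both curves. Let $X(S)$ be the
complex whose $s$-simplices are the isotopy classes of systems of $s+1$ disjoint tethered chains. The vertices of each
simplex are ordered along $I$, so $X(S)$ is a semisimplicial set.

\begin{theorem}[{Hatcher--Vogtmann \cite[main theorem]{HatcherVogtmann}}]
\label{theorem:chains}
The complex $X(S)$ is $\lfloor (g-3)/2 \rfloor$-connected.
\end{theorem}

For an $s$-simplex $\sigma$, the complement $F_\sigma$ of an open regular neighborhood of $\partial \cup \sigma$ is a
subsurface of cogenus $s+1$. The group $\Mod(S)$ is transitive on $s$-simplices, and the stabilizer of $\sigma$ is
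$\Mod(F_\sigma)$; see \cite{HatcherVogtmann}. The stabilizer of $\sigma$ in $\Gamma(S)$ is thus $\Gamma(F_\sigma)$.

\subsection{Hyperbolic sequences}
Let $Y(S)$ be the semisimplicial set whose $s$-simplices are the sequences $((x_0,y_0),\ldots,(x_s,y_s))$ of pairs in
$H(S)$ with $\omega(x_i,y_j) = \delta_{ij}$ and $\omega(x_i,x_j) = \omega(y_i,y_j) = 0$.

\begin{theorem}[{Mirzaii--van der Kallen \cite{MvdK} for $b=1$, Friedrich \cite[\S 3.1]{Friedrich} in general}]
\label{theorem:hyperbolic}
The complex $Y(S)$ is $\lfloor (g-5)/2 \rfloor$-connected.
\end{theorem}

In detail, Friedrich shows that for a possibly singular quadratic module of Witt index $g$ over a ring $R$, the poset
of hyperbolic sequences is $\lfloor (g-\operatorname{usr}(R)-3)/2 \rfloor$-connected. Alternating forms are the case
$(\varepsilon,\Lambda) = (-1,R)$ of her setting, and the semilocal ring $R=\Z/\ell$ has unitary stable rank
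$\operatorname{usr}(R) \leq 2$.

\subsection{Identifying the quotient}
In a tethered chain, orient $\beta$ so that the arc arrives from its left, and orient $\alpha$ so that it meets $\beta$
positively. Taking the classes of $\alpha$ and $\beta$ defines an equivariant map $\Psi\colon X(S) \rightarrow Y(S)$.

\begin{lemma}
\label{lemma:quotient}
The map $\Psi$ induces an isomorphism $X(S)/\Gamma(S) \cong Y(S)$.
\end{lemma}
\begin{proof}
Both sides have dimension $g-1$. Fix an $s$-simplex $\sigma$ of $X(S)$. The $s$-simplices of $X(S)/\Gamma(S)$ form the
$Q(S)$-set $Q(S)/Q(F_\sigma)$, and we check the same for $Y(S)$.

The image of a hyperbolic sequence in the symplectic module $H(S)/N$ extends to a symplectic basis. Lifting the new
vectors extends the sequence to one of length $g$, which is a basis for a complement to $N$. By
Lemma \ref{lemma:image}, it follows that $Q(S)$ is transitive on the $s$-simplices of $Y(S)$. The stabilizer of
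$\Psi(\sigma)$ preserves its orthogonal complement $H(F_\sigma)$, whose radical is again $N$. By
Lemma \ref{lemma:image} for $F_\sigma$, this stabilizer is $Q(F_\sigma)$.
\end{proof}

\section{Proof of main theorem}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Set $d(k) = \binom{k+4}{2}$, and note that $d(k) = d(k-1)+k+3$ and $d(k) \geq 2k+6$. We first treat the surfaces
$S = \Sigma_g^b$ with $b \geq 1$, by induction on $k$. The case $k=0$ is trivial. Let $k \geq 1$, and assume the theorem
for these surfaces in all degrees below $k$.

\begin{step}{1}
If $g \geq d(k-1)+3$, then $\HH_k(\Gamma(S))$ is spanned by the images of the groups $\HH_k(\Gamma(F))$, where $F$ ranges
over the subsurfaces of cogenus $1$.
\end{step}

Since $g \geq 2k+7$, both $X(S)$ and $Y(S)$ are $k$-connected. The spectral sequence for the action of $\Gamma(S)$ on
$X(S)$ \cite[\S VII.7]{Brown} has
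\[E^1_{st} = \bigoplus_{\sigma \in X(S)_s/\Gamma(S)} \HH_t(\Gamma(F_\sigma)),\]
and it converges to $\HH_{s+t}(\Gamma(S))$ for $s+t \leq k$. We want $E^1_{0k}$ to surject onto $\HH_k(\Gamma(S))$, so it
is enough to show that $E^2_{st}=0$ whenever $s+t=k$ and $1 \leq s \leq k$.

By Lemma \ref{lemma:quotient}, the inclusions $\Gamma(F_\sigma) \hookrightarrow \Gamma(S)$ induce a chain map from the row
$E^1_{\bullet t}$ to the chains of $Y(S)$ with constant coefficients $\HH_t(\Gamma(S))$. If $\dim(\sigma) \leq s+1$, then
the genus of $F_\sigma$ is at least
\[g-s-2 \geq d(k-1)-(s-1) \geq d(t).\]
The inductive hypothesis and Theorem \ref{theorem:harer} then show that inclusions induce isomorphisms
\[\HH_t(\Gamma(F_\sigma)) \cong \HH_t(\Mod(F_\sigma)) \cong \HH_t(\Mod(S)) \cong \HH_t(\Gamma(S)).\]
So the chain map is an isomorphism in degrees at most $s+1$, and $E^2_{st} = \HH_s(Y(S)) \otimes \HH_t(\Gamma(S)) = 0$.

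\begin{step}{2}
If $g \geq d(k)$, then $\HH_k(\Gamma(S)) \rightarrow \HH_k(\Mod(S))$ is an isomorphism.
\end{step}

Since $g-k \geq d(k-1)+3$, Step 1 applies in each of the genera $g,g-1,\ldots,g-k$. Thus $\HH_k(\Gamma(S))$ is spanned by
classes coming from subsurfaces of cogenus $k+1$. By Proposition \ref{proposition:invariant}, the group $Q(S)$ acts
trivially on it. In view of \eqref{eqn:transfer}, this completes the induction.

\begin{step}{3}
The theorem holds for all $p$ and $b$.
\end{step}

Let $g \geq d(k)$, and assume first that $p+b \geq 1$. Capping boundary components with punctured discs makes
$\Mod_g^{p+b}$ a central extension of $\Mod_{g,p}^b$ by $\Z^p$ \cite[Proposition 3.19]{FarbMargalit}. Capping does not
change the homology of the surface, so the two groups have the same quotient $Q$ by their level-$\ell$ subgroups. Let $J$
be the augmentation ideal of $\C[Q]$. By Step 2 and \eqref{eqn:transfer}, we have $\HH_j(\Mod_g^{p+b};J)=0$ for
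$j \leq k$. Lemma \ref{lemma:descend}(a) gives $\HH_k(\Mod_{g,p}^b;J)=0$, which by \eqref{eqn:transfer} is the theorem for
$\Sigma_{g,p}^b$.

Finally, $\Mod_{g,1}$ and $\Mod_g$ also have the same $Q$ and $J$. Since $\HH_k(\Mod_{g,1};J)=0$,
Lemma \ref{lemma:descend}(b) gives $\HH_k(\Mod_g;J)=0$.
\end{proof}

\section{Twisted coefficients}
\label{section:twisted}

We deduce Theorem \ref{theorem:twisted} using fiber powers of the universal surface. This method is due to Looijenga
\cite{Looijenga}; see Zhong \cite{Zhong} for related calculations with level structures.

\begin{proof}[Proof of Theorem \ref{theorem:twisted}]
Let $J$ be the augmentation ideal of $\C[G/\Mod_{g,p}^b(\ell)]$. We must show that $\HH_k(G;V \otimes J)=0$, and by
Lemma \ref{lemma:descend}(a) we may assume that $p=0$. Let $E \rightarrow BG$ be the universal bundle whose fiber is the
interior of $\Sigma_g^b$. A point near $\ast$ gives a section, and each $L_{\chi_i}$ extends to a local system on $E$ that
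is trivial along this section. Let $\cL$ be the external tensor product of these local systems on the fiber power $E^r$.

The locus $C_r \subset E^r$ of tuples of distinct points is a classifying space for the preimage $G_r$ of $G$ in
$\Mod_{g,r}^b$. The monodromy of the $i^{\text{th}}$ factor of $\cL$ along $f \in G_r$ is
$\chi_i(f(\delta)-\delta)^{\pm 1}$, where $\delta$ is an arc from $\ast$ to the $i^{\text{th}}$ puncture. If
$f \in \Mod_{g,r}^b(\ell)$, then the cycle $f(\delta)-\delta$ has intersection number $0$ modulo $\ell$ with every closed
curve, so it vanishes in $H(\Sigma_g)$. Thus $\Mod_{g,r}^b(\ell)$ acts trivially on $\cL \otimes J$. By
Theorem \ref{theorem:main} and \eqref{eqn:transfer},
\[\HH_j(C_r;\cL \otimes J) = \HH_j(\Mod_{g,r}^b(\ell)) \otimes (\cL \otimes J)_{G_r} \quad \text{for $j \leq k+r$}.\]
These coinvariants are zero. Indeed, if some $\chi_i \neq 1$ then a point-push acts by a scalar other than $1$, and
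otherwise $\cL$ is trivial and $J_G=0$.

Stratify $E^r$ according to which points coincide. Each stratum is a copy of some $C_s$ with an oriented normal bundle,
and $\cL$ restricts to a local system of the same kind, built from products of the $\chi_i$. Adding the strata in order
of codimension and using the Thom isomorphism, we get $\HH_j(E^r;\cL \otimes J)=0$ for $j \leq k+r$.

In the Serre spectral sequence of $E^r \rightarrow BG$ with these coefficients, the top row is row $r$, and it equals
$\HH_\bullet(G;V \otimes J)$. For each $i$ with $\chi_i=1$, let $e_i$ be the endomorphism of the spectral sequence induced
by replacing the $i^{\text{th}}$ coordinate with the section. By the K\"unneth formula, $\prod (1-e_i)$ is the identity on
the top row and zero on the other rows. So no nonzero differential enters the top row, and $\HH_k(G;V \otimes J)$ is a
subquotient of $\HH_{k+r}(E^r;\cL \otimes J)=0$.

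If $r=1$ and $\chi_1 \neq 1$, then the same argument with $\C$ in place of $J$ gives $\HH_k(G;V)=0$.
\end{proof}

\begin{remark}
For $k+r \geq 1$ we have $\binom{k+r+4}{2} \leq 2(k+r)^2+7k+6r+2$, so Theorem \ref{theorem:twisted} contains the theorem on
homological representations in \cite[\S 9]{PutmanLevel}. Taking every $\chi_i$ to be trivial gives Putman's theorem for
$\HH_1(\Sigma_{g,p}^b;\Q)^{\otimes r}$, with the closed case following from Lemma \ref{lemma:descend}(b). The complexified
Prym representation is $\bigoplus_\chi V_\chi$, so the case $r=1$ gives his theorem for that representation.
\end{remark}

\end{document}
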